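\documentclass[11pt,a4paper,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{remark}
\newtheorem{axiom}{Axiom}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hQ}{\hat{Q}}
\newcommand{\ha}{\hat{\alpha}_n}
\newcommand{\Pn}{P^{\times n}}
\newcommand{\Qn}{\hat{Q}_s^{\times n}}
\newcommand{\Wn}{W_s^{\times n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Elementary Proof of the Tomamichel--Hayashi Theorems on Hypothesis Testing Against a Composite Alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

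\begin{abstract}
Tomamichel and Hayashi determined the error exponent, the strong converse exponent and the second order asymptotics for testing an i.i.d.\ source against any composite alternative that obeys a list of axioms. We give a short, self-contained proof of all three results. The universal distribution of their framework dominates the closest i.i.d.\ alternative up to a polynomial factor, and yet it is no closer to the null hypothesis in R\'enyi divergence. By Markov's inequality the two are therefore comparable on a sufficiently large set, and on that set the composite alternative can be handled as a simple one. This observation replaces both the G\"artner--Ellis theorem and L\'evy's continuity theorem. No result on simple hypothesis testing is assumed, and the axiom on smoothness and curvature is weakened to compactness and uniqueness of a minimizer.
\end{abstract}

\section{Introduction}

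Suppose that $n$ independent samples are drawn from one of two distinct distributions, $P$ or $Q$, each with full support on a finite alphabet. Let $\ha(\mu)$ be the least probability of wrongly rejecting $P$ among the tests that wrongly accept it with probability at most $\mu$. By Stein's lemma~\cite{chernoff56}, the limit of $\ha(e^{-nR})$ jumps from $0$ to $1$ as $R$ crosses the relative entropy $D(P\|Q)$. Three classical results describe what happens below, above and at the jump:
\begin{align}
 -\frac1n \log \ha(e^{-nR}) &\to \sup_{0<s<1} \frac{1-s}{s}\big(D_s(P\|Q)-R\big), \label{eq:i1}\\
 -\frac1n \log \big(1-\ha(e^{-nR})\big) &\to \sup_{s>1} \frac{s-1}{s}\big(R-D_s(P\|Q)\big), \label{eq:i2}\\
 \ha\big(e^{-nD(P\|Q)-\sqrt n\, r}\big) &\to \Phi\big(r/\sqrt{V(P\|Q)}\big). \label{eq:i3}
\end{align}
Here $R>0$, $D_s$ is the R\'enyi divergence, $V$ is the variance of the log-likelihood ratio and $\Phi$ is the standard normal distribution function. The first limit goes back to Hoeffding~\cite{hoeffding65}, the second to Csisz\'ar--Longo~\cite{csiszar71} and Han--Kobayashi~\cite{han89} (see~\cite{ogawa00} for this form), and the third to Yushkevich~\cite{yushkevich53}.

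Tomamichel and Hayashi~\cite{TH} replaced the single alternative $Q^{\times n}$ by a set $\cQ_n$, which need not be convex and whose members need not be i.i.d. Under suitable axioms, and for a specified range of rates, they showed that \eqref{eq:i1}--\eqref{eq:i3} persist once the divergences are minimized over $\cQ_1$. This gave operational meaning to several versions of the R\'enyi mutual information and conditional mutual information. Their proof analyzes the likelihood ratio between $\Pn$ and a universal distribution $U^n$. Its logarithm is not a sum of independent variables, so they control it through its cumulant generating function, using variants of the G\"artner--Ellis theorem and of L\'evy's continuity theorem. The regularity needed for this comes from the implicit function theorem. The converse halves of \eqref{eq:i1}--\eqref{eq:i3} are taken from the literature.

Several related settings have been treated since. Lapidoth and Pfister~\cite{LP} found the error exponent against i.i.d.\ product distributions by the method of types. Mosonyi, Szil\'agyi and Weiner~\cite{MSW} obtained both exponents for hypotheses generated by compact convex sets of single-letter distributions, and Vera-Sig\"uenza and Esposito~\cite{VE} recently treated such sets through R\'enyi projections. In the quantum case, product alternatives are covered in~\cite{HT,burri}, and Fang and Hayashi~\cite{FH} give regularized formulas for sequences of convex sets that are stable under tensor products. For the full axiomatic statement we know of no proof other than the original one.

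\subsubsection*{Contributions}
We prove the three theorems of~\cite[Sec.~III-A]{TH} under weaker assumptions and with fewer tools. There are two simplifications.
\begin{enumerate}
\item We need no limit theorem for the likelihood ratio against $U^n$. Let $\hQ_s$ be the member of $\cQ_1$ closest to $P$ in $D_s$, and let $v(n)$ be the polynomial for which $v(n)U^n$ dominates the permutation invariant alternatives. The axioms say that
\begin{align}
 Z=\log\frac{v(n)\,U^n}{\Qn}
\end{align}
is nonnegative, and they bound one of its moments. We take a test designed for the simple alternative $\Qn$ and let it reject, in addition, whenever $Z$ is large. Markov's inequality shows that this costs little (Lemma~\ref{lm:key}). Achievability of both the strong converse exponent and the second order term follows at once.

\item The R\'enyi order that matches a given rate is found by one use of the intermediate value theorem (Lemma~\ref{lm:order}). This serves both exponents, on both sides of the threshold. It requires no Hessians, no convexity and no minimax theorem.
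\end{enumerate}
Beyond basic properties of $D_s$ and the inequalities of Markov and H\"older, we use only Hoeffding's inequality and the central limit theorem, both for bounded i.i.d.\ variables.

The other steps are known, and we write them out so that the proof is complete. The test in Section~\ref{sec:h-ach} is that of~\cite{TH}. Tilting and change of measure are classical~\cite{csiszar71,blahut74}, the derivative in Lemma~\ref{lm:cont} is computed by Danskin's argument~\cite{danskin66}, the bound in Section~\ref{sec:sc-opt} is the classical case of one by Ogawa and Nagaoka~\cite{ogawa00}, and the threshold estimates in Section~\ref{sec:second} belong to the information spectrum method~\cite{han03}. Comparing a mixture with one of its components through their log ratio is familiar from universal coding and Bayesian testing~\cite{clarke90}. Playing a polynomial factor against an exponentially small probability is the principle behind the postselection technique~\cite{ckr09}.

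\subsubsection*{Outline}
Section~\ref{sec:framework} recalls the framework and Section~\ref{sec:main} states the theorems. Sections~\ref{sec:hoeffding}, \ref{sec:sc} and~\ref{sec:second} prove them in turn, and Section~\ref{sec:conc} comments on the role of the axioms.

\section{The Framework for Composite Hypothesis Testing}
\label{sec:framework}

\subsection{Tests and Operational Quantities}

Fix a distribution $P$ on a finite set $\cX$ and, for each $n$, a set $\cQ_n$ of distributions on $\cX^n$. Put $\cQ=\cQ_1$. The problem is
\begin{align}
 \textnormal{null hypothesis:}\quad & X^n\sim \Pn, \nonumber\\
 \textnormal{alternative hypothesis:}\quad & X^n\sim Q^n \textnormal{ with } Q^n\in\cQ_n \textnormal{ unknown}.
\end{align}
A test $T:\cX^n\to[0,1]$ gives the probability of accepting the null hypothesis. We identify a set $A\subseteq\cX^n$ with its indicator function and write $M[T]=\sum_{x^n}M(x^n)T(x^n)$ for any nonnegative function $M$. The two error probabilities and their optimal trade-off are
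\begin{align}
 \alpha_n(T)=1-\Pn[T],\qquad \beta_n(T)=\sup_{Q^n\in\cQ_n}Q^n[T],\qquad
 \ha(\mu)=\min\{\alpha_n(T):\beta_n(T)\le\mu\}.
\end{align}
The threshold rate $R_{\rm th}$ is the supremum of the $R$ with $\ha(e^{-nR})\to0$. The strong converse threshold rate $R^*_{\rm th}$ is the infimum of the $R$ with $\ha(e^{-nR})\to1$. Logarithms are natural.

\subsection{Information Measures}
\label{sec:renyi}

For a nonnegative function $Q$ on $\cX$ and $s>0$, let
\begin{align}
 g_s(P\|Q)=\sum_{x:\,P(x)>0}P(x)^sQ(x)^{1-s},\qquad D_s(P\|Q)=\frac{\log g_s(P\|Q)}{s-1}\quad(s\ne1),
\end{align}
where negative powers of zero are infinite. The mean and the variance of $\log(P/Q)$ under $P$ are denoted by $D(P\|Q)=D_1(P\|Q)$ and $V(P\|Q)$. Clearly $D_s$ is additive on products, and $D_s(P\|cQ)=D_s(P\|Q)-\log c$ for $c>0$.

For distributions $Q$ we use the following standard facts~\cite{vanerven14}. The map $Q\mapsto D_s(P\|Q)\in[0,\infty]$ is continuous. The map $s\mapsto D_s(P\|Q)$ is continuous wherever it is finite, and $D_s(P\|Q)=\sup_{u<s}D_u(P\|Q)$ always. In particular $D_s(P\|Q)$ is jointly lower semicontinuous in $(s,Q)$.

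The divergence from a set is the infimum over its members, and we abbreviate
\begin{align}
 \phi(s)=(s-1)D_s(P\|\cQ),\qquad F_R(s)=\frac{1-s}{s}\big(D_s(P\|\cQ)-R\big)=\frac{(s-1)R-\phi(s)}{s}.
\end{align}

\subsection{Axioms for the Alternative Hypothesis}
\label{sec:axioms}

The axioms refer to a set $I$ of orders, which will be $(a,1]$, $[1,b)$ or $\{1\}$, with $0\le a<1<b\le\infty$.

\begin{axiom}[unique minimizer]\label{ax:min}
$\cQ$ is compact and $D(P\|\cQ)<\infty$. For each $s\in I$, exactly one $\hQ_s\in\cQ$ attains $D_s(P\|\cQ)$.
\end{axiom}

\begin{axiom}[product distributions]\label{ax:prod}
If $Q\in\cQ$, then $Q^{\times n}\in\cQ_n$ for all $n$.
\end{axiom}

\begin{axiom}[additivity]\label{ax:add}
$D_s(\Pn\|\cQ_n)\ge nD_s(P\|\cQ)$ whenever $s\in I$ and $n\ge1$.
\end{axiom}

\begin{axiom}[universal distribution]\label{ax:uni}
Averaging a member of $\cQ_n$ over all permutations of the coordinates gives a member of $\cQ_n$. There are a polynomial $v$ and permutation invariant distributions $U^n$ on $\cX^n$ such that $Q^n\le v(n)U^n$ pointwise for each permutation invariant $Q^n\in\cQ_n$, and such that $D_s(\Pn\|U^n)\ge D_s(\Pn\|\cQ_n)$ for $s\in I$.
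\end{axiom}

Axioms~\ref{ax:prod}--\ref{ax:uni} are those of~\cite{TH}. In place of Axiom~\ref{ax:min}, the theorems there assume that $\cQ$ is a $C^2$ image of a compact convex parameter set, that the minimizing parameter is unique and in the relative interior, and that certain Hessians are definite at it. Finiteness of $D(P\|\cQ)$ is part of that setting (see~\cite[Sec.~II-C]{TH}). Those assumptions thus imply ours. Note that finiteness of $D(P\|\cQ)$ makes every $D_s(P\|\cQ)$ finite, so that for $s\ge1$ the minimizer $\hQ_s$ is positive on the support of $P$.

Axioms~\ref{ax:prod}--\ref{ax:uni} enter only through the following consequences.

\begin{lemma}\label{lm:basic}
Let $M_n=v(n)U^n$. For every $Q\in\cQ$, every test $T$, every permutation invariant set $A$ and every $s\in I$,
\begin{align}
 Q^{\times n}[T]&\le\beta_n(T), \label{eq:lower}\\
 \beta_n(A)&\le M_n[A], \label{eq:upper}\\
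 Q^{\times n}&\le M_n, \label{eq:dom}\\
 D_s(\Pn\|M_n)&\ge nD_s(P\|\cQ)-\log v(n). \label{eq:far}
\end{align}
\end{lemma}

\begin{IEEEproof}
Since $Q^{\times n}$ is a permutation invariant member of $\cQ_n$, we have \eqref{eq:lower} and \eqref{eq:dom}. Averaging $Q^n$ over permutations does not change $Q^n[A]$, which gives \eqref{eq:upper}. Chaining the divergence inequalities in Axioms~\ref{ax:add} and~\ref{ax:uni} gives \eqref{eq:far}.
\end{IEEEproof}

\section{Main Results and Examples}
\label{sec:main}

\subsection{Statement of the Results}

We will see in Lemma~\ref{lm:cont} that $\phi$ is differentiable in the interior of $I$. Define the critical rates
\begin{align}
 R_a=\inf_{a<s<1}\big(s\phi'(s)-\phi(s)\big),\qquad R_b=\sup_{1<s<b}\big(s\phi'(s)-\phi(s)\big). \label{eq:crit}
\end{align}
In~\cite{TH} they are defined as the limits of the same expression at $a$ and at $b$. A limit lies between the infimum and the supremum, so the ranges of rates below contain the ranges stated there.

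\begin{theorem}[error exponent]\label{th:hoeffding}
If Axioms~\ref{ax:min}--\ref{ax:uni} hold with $I=(a,1]$ and $R>R_a$, then
\begin{align}
 \lim_{n\to\infty}-\frac1n\log\ha(e^{-nR})=\sup_{a<s<1}\frac{1-s}{s}\big(D_s(P\|\cQ)-R\big). \label{eq:hoeffding}
\end{align}
\end{theorem}

\begin{theorem}[strong converse exponent]\label{th:sc}
If Axioms~\ref{ax:min}--\ref{ax:uni} hold with $I=[1,b)$ and $R<R_b$, then
\begin{align}
 \lim_{n\to\infty}-\frac1n\log\big(1-\ha(e^{-nR})\big)=\sup_{1<s<b}\frac{s-1}{s}\big(R-D_s(P\|\cQ)\big). \label{eq:sc}
\end{align}
\end{theorem}

In both theorems the function being maximized is $F_R$. The next two statements need the axioms at the single order $s=1$, whereas~\cite{TH} assumes them on a neighborhood of $1$.

\begin{theorem}[second order]\label{th:second}
Let Axioms~\ref{ax:min}--\ref{ax:uni} hold with $I=\{1\}$, and put $V=V(P\|\hQ_1)$. Then for $r\in\mathbb{R}$,
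\begin{align}
 \lim_{n\to\infty}\ha\big(e^{-nD(P\|\cQ)-\sqrt n\,r}\big)=\Phi\Big(\frac{r}{\sqrt V}\Big).
\end{align}
If $V=0$, the right side is defined for $r\neq0$, as $0$ for $r<0$ and $1$ for $r>0$.
\end{theorem}

Since $\ha$ is monotone, letting $r\to\mp\infty$ shows that $\ha(e^{-nR})$ tends to $0$ for $R<D(P\|\cQ)$ and to $1$ for $R>D(P\|\cQ)$.

\begin{corollary}
Under the assumptions of Theorem~\ref{th:second}, $R_{\rm th}=R_{\rm th}^*=D(P\|\cQ)$.
\end{corollary}

\subsection{Examples}

The example to keep in mind is $P=P_{XY}$ tested against all distributions $P_X^{\times n}\times Q_{Y^n}$. Then $D_s(P\|\cQ)$ is Sibson's mutual information~\cite{sibson69}. One takes $U^n=P_X^{\times n}\times U_{Y^n}$, where $U_{Y^n}$ picks a type uniformly and then a sequence of that type uniformly. Here $\hQ_1=P_X\times P_Y$, and the estimate \eqref{eq:mean} that drives our proof of Theorem~\ref{th:second} says only that $D(P_Y^{\times n}\|U_{Y^n})\ge0$.

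Further examples are products with several unknown factors and various families of Markov chains, some of which are not convex. The axioms are checked for them in the appendix of~\cite{TH}. That verification is separate from the theorems above, and we neither use nor repeat it.

\section{Proofs: Hoeffding Bound}
\label{sec:hoeffding}

\subsection{Some Properties of the Tilted Distributions}

This subsection serves both exponents, so $I$ is $(a,1]$ or $[1,b)$. For $s\in I$ define a distribution on the support of $P$ by
\begin{align}
 W_s(x)=P(x)^s\,\hQ_s(x)^{1-s}\,e^{-\phi(s)},
\end{align}
and let $m(s)$ be the mean of $\log(P/\hQ_s)$ under $W_s$. Directly from the definition,
\begin{align}
 \psi(s):=D(W_s\|\hQ_s)=s\,m(s)-\phi(s),\qquad \eta(s):=D(W_s\|P)=(s-1)\,m(s)-\phi(s). \label{eq:psi}
\end{align}
Eliminating $m(s)$ gives, for every $R$,
\begin{align}
 \eta(s)-F_R(s)=\frac{1-s}{s}\big(R-\psi(s)\big). \label{eq:gap}
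\end{align}

\begin{lemma}\label{lm:cont}
Under Axiom~\ref{ax:min}, $\psi$ is continuous on $I$. In the interior of $I$, $\phi$ is differentiable and $\psi(s)=s\phi'(s)-\phi(s)$.
\end{lemma}

\begin{IEEEproof}
Let $t\to s$ in $I$ along a sequence for which $\hQ_t$ converges to some $Q\in\cQ$. By lower semicontinuity and minimality,
\begin{align}
 D_s(P\|Q)\le\liminf D_t(P\|\hQ_t)\le\lim D_t(P\|\hQ_s)=D_s(P\|\hQ_s),
\end{align}
so $Q=\hQ_s$. As $\cQ$ is compact, $s\mapsto\hQ_s$ is continuous.

The function $h(t,Q)=\log g_t(P\|Q)$ and its derivative $\partial_th$ are jointly continuous near $(s,\hQ_s)$. For $s\ge1$ this holds because $\hQ_s$ is positive on the support of $P$. For $s<1$ it holds because $q^{1-t}$ and $q^{1-t}\log q$ extend continuously to $q=0$, $t<1$. Hence $\phi(s)=h(s,\hQ_s)$ and $m(s)=\partial_th(s,\hQ_s)$ are continuous, and so is $\psi$.

If $s$ and $t$ lie on the same side of $1$, optimality of $\hQ_s$ and $\hQ_t$ puts $\phi(t)-\phi(s)$ between $h(t,\hQ_s)-h(s,\hQ_s)$ and $h(t,\hQ_t)-h(s,\hQ_t)$. By the mean value theorem both are $(t-s)(m(s)+o(1))$ as $t\to s$. Thus $\phi'=m$.
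\end{IEEEproof}

\begin{lemma}\label{lm:order}
In the setting of Theorem~\ref{th:hoeffding} or Theorem~\ref{th:sc}, for every $\delta>0$ there is an $s\in I\setminus\{1\}$ such that
\begin{align}
 (1-s)\big(R-\psi(s)\big)>0\qquad\text{and}\qquad\eta(s)\le F_R(s)+\delta.
\end{align}
\end{lemma}

\begin{IEEEproof}
The right side of \eqref{eq:gap} is continuous on $I$ and vanishes at $s=1$. By \eqref{eq:crit}, Lemma~\ref{lm:cont} and the assumption on $R$, it is positive somewhere. It therefore takes a value in $(0,\delta]$.
\end{IEEEproof}

Finally, for $s\in I$ and $\eps>0$, let $A_n$ be the permutation invariant set of sequences in the support of $\Wn$ on which
\begin{align}
 \Big|\log\frac{\Wn}{\Qn}-n\psi(s)\Big|\le n\eps\qquad\text{and}\qquad\Big|\log\frac{\Wn}{\Pn}-n\eta(s)\Big|\le n\eps. \label{eq:typ}
\end{align}
Hoeffding's inequality~\cite{hoeffding63} states that a sum of $n$ i.i.d.\ variables with values in an interval of length $\ell$ deviates from its mean by more than $n\eps$ with probability at most $2e^{-2n\eps^2/\ell^2}$. Hence, for some $c>0$ independent of $n$,
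\begin{align}
 \Wn[A_n]\ge1-4e^{-cn}. \label{eq:conc}
\end{align}

\subsection{Proof of Achievability}
\label{sec:h-ach}

Fix $s\in(a,1)$, define $\gamma>0$ by $\gamma^s=v(n)^{1-s}e^{n(\phi(s)+R)}$, and accept on the permutation invariant set $A=\{\Pn>\gamma M_n\}$. By \eqref{eq:upper}, the inequality $\min\{p,q\}\le p^sq^{1-s}$ and \eqref{eq:far},
\begin{align}
 \alpha_n(A)+\gamma\beta_n(A)\le\sum_{x^n}\min\{\Pn,\gamma M_n\}\le\gamma^{1-s}g_s(\Pn\|M_n)\le\big(\gamma v(n)\big)^{1-s}e^{n\phi(s)}=\gamma e^{-nR}.
\end{align}
So $\beta_n(A)\le e^{-nR}$ and $\alpha_n(A)\le\gamma e^{-nR}=v(n)^{(1-s)/s}e^{-nF_R(s)}$. Since $v$ is a polynomial, the lower limit of the sequence in \eqref{eq:hoeffding} is at least $F_R(s)$, for every $s\in(a,1)$.

\subsection{Proof of Optimality}

Given $\delta>0$, take $s<1$ from Lemma~\ref{lm:order} and let $0<\eps<R-\psi(s)$. Let $T$ be any test with $\beta_n(T)\le e^{-nR}$. Writing $1=T+(1-T)$ on $A_n$ and using \eqref{eq:typ} and \eqref{eq:lower},
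\begin{align}
 \Wn[A_n]\le e^{n(\psi(s)+\eps)}\Qn[T]+e^{n(\eta(s)+\eps)}\Pn[1-T]\le e^{n(\psi(s)+\eps-R)}+e^{n(\eta(s)+\eps)}\alpha_n(T).
\end{align}
The left side tends to $1$ and the first term on the right tends to $0$. Hence $\ha(e^{-nR})\ge\frac12e^{-n(\eta(s)+\eps)}$ for large $n$, and the upper limit in \eqref{eq:hoeffding} is at most $\eta(s)+\eps\le F_R(s)+\delta+\eps$. Bounding $F_R(s)$ by its supremum and letting $\eps$ and then $\delta$ tend to $0$ proves Theorem~\ref{th:hoeffding}. \hfill$\blacksquare$

\section{Proofs: Strong Converse Exponent}
\label{sec:sc}

\subsection{Reduction to a Simple Alternative}

The next lemma is the main step. It provides a set on which the whole alternative hypothesis is no worse than a multiple of $\Qn$, and shows that this set is not too small.

\begin{lemma}\label{lm:key}
Assume Axioms~\ref{ax:min}--\ref{ax:uni}, let $s\in I$ with $s\ge1$, and for $z>0$ put $G=\{M_n\le e^z\Qn\}$. Then every permutation invariant set $A$ satisfies
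\begin{align}
 \beta_n(A\cap G)\le e^z\,\Qn[A]. \label{eq:reduce}
\end{align}
Moreover,
\begin{align}
 \Pn[G]&\ge1-\frac{\log v(n)}{z} &&\text{if } s=1, \label{eq:G1}\\
 \Wn[G]&\ge v(n)^{1-s}-e^{(1-s)z} &&\text{if } s>1. \label{eq:Gs}
\end{align}
\end{lemma}

\begin{IEEEproof}
The set $G$ is permutation invariant, so \eqref{eq:reduce} follows from \eqref{eq:upper}. On the support of $\Pn$ the function $Z=\log(M_n/\Qn)$ is finite, and it is nonnegative by \eqref{eq:dom}. There, $G$ is the event $Z\le z$.

If $s=1$, then \eqref{eq:far} gives
\begin{align}
 \mathbb{E}_{\Pn}[Z]=nD(P\|\cQ)-D(\Pn\|M_n)\le\log v(n), \label{eq:mean}
\end{align}
and \eqref{eq:G1} is Markov's inequality. If $s>1$, then \eqref{eq:far} gives
\begin{align}
 \mathbb{E}_{\Wn}\big[e^{(1-s)Z}\big]=e^{-n\phi(s)}g_s(\Pn\|M_n)\ge v(n)^{1-s}.
\end{align}
The variable $e^{(1-s)Z}$ is at most $1$ on $G$ and at most $e^{(1-s)z}$ off $G$, which yields \eqref{eq:Gs}.
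\end{IEEEproof}

\subsection{Proof of Achievability}

Given $\delta>0$, take $s>1$ from Lemma~\ref{lm:order} and let $0<2\eps<\psi(s)-R$. Accept on $B_n=A_n\cap G$, where $G$ is the set of Lemma~\ref{lm:key} with $z=n\eps$. By \eqref{eq:reduce} and \eqref{eq:typ},
\begin{align}
 \beta_n(B_n)\le e^{n\eps}\,\Qn[A_n]\le e^{-n(\psi(s)-2\eps)}, \label{eq:scb}
\end{align}
which is at most $e^{-nR}$. By \eqref{eq:typ}, \eqref{eq:Gs} and \eqref{eq:conc},
\begin{align}
 \Pn[B_n]\ge e^{-n(\eta(s)+\eps)}\,\Wn[B_n]\ge e^{-n(\eta(s)+\eps)}\big(v(n)^{1-s}-e^{-n(s-1)\eps}-4e^{-cn}\big). \label{eq:sca}
\end{align}
In the last factor, the first term decays at most polynomially and the other two decay exponentially. So the upper limit in \eqref{eq:sc} is at most $\eta(s)+\eps\le F_R(s)+\delta+\eps$. As before, bound $F_R(s)$ by its supremum and let $\eps$ and then $\delta$ tend to $0$.

\subsection{Proof of Optimality}
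\label{sec:sc-opt}

Let $s\in(1,b)$ and $\beta_n(T)\le e^{-nR}$. H\"older's inequality with exponents $s$ and $s/(s-1)$, together with $T^{s/(s-1)}\le T$ and \eqref{eq:lower}, gives
\begin{align}
 1-\alpha_n(T)=\Pn[T]\le g_s(\Pn\|\Qn)^{1/s}\,\Qn[T]^{(s-1)/s}\le e^{n(\phi(s)-(s-1)R)/s}=e^{-nF_R(s)}.
\end{align}
So the lower limit in \eqref{eq:sc} is at least $F_R(s)$ for every such $s$. This proves Theorem~\ref{th:sc}. \hfill$\blacksquare$

\begin{remark}
If $b=\infty$, then \eqref{eq:sc} also holds for $R\ge R_\infty$, a case left aside in~\cite{TH} and known for product alternatives from~\cite{HT,burri}. The optimality proof is valid for all $R$, and \eqref{eq:scb} and \eqref{eq:sca} are valid for all $s>1$ and $\eps>0$. Since $R\ge\psi(s)$, we may accept on $B_n$ with probability $e^{-n(R-\psi(s)+2\eps)}$. This test has $\beta_n\le e^{-nR}$. By \eqref{eq:gap} and $\psi\ge0$, its exponent is at most $\eta(s)+R-\psi(s)+3\eps\le F_R(s)+R/s+3\eps$. Now let $\eps\to0$ and $s\to\infty$.
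\end{remark}

\section{Proofs: Second Order Asymptotics}
\label{sec:second}

Let $L_n=\sum_{i=1}^n\log\big(P(X_i)/\hQ_1(X_i)\big)$ with $X^n\sim\Pn$. The distribution function of this i.i.d.\ sum controls the composite problem at every blocklength.

\begin{prop}\label{pr:finite}
Under the assumptions of Theorem~\ref{th:second}, for all $n$, $\lambda\in\mathbb{R}$ and $z>0$,
\begin{align}
 \Pr[L_n\le\lambda-z]-e^{-z}\ \le\ \ha(e^{-\lambda})\ \le\ \Pr[L_n\le\lambda+z]+\frac{\log v(n)}{z}. \label{eq:finite}
\end{align}
\end{prop}

\begin{IEEEproof}
The set $C_t=\{\Pn>e^t\hQ_1^{\times n}\}$ is permutation invariant, with $\hQ_1^{\times n}[C_t]\le e^{-t}$ and $\Pn[C_t]=\Pr[L_n>t]$. For the upper bound, accept on $C_{\lambda+z}\cap G$, with $G$ from Lemma~\ref{lm:key} at $s=1$. This test has $\beta_n\le e^{-\lambda}$ by \eqref{eq:reduce}, and \eqref{eq:G1} with the union bound gives the stated bound on $\alpha_n$. For the lower bound, any test with $\beta_n(T)\le e^{-\lambda}$ satisfies, by \eqref{eq:lower},
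\begin{align}
 \Pn[T]\le\Pn[C_{\lambda-z}]+e^{\lambda-z}\,\hQ_1^{\times n}[T]\le\Pr[L_n>\lambda-z]+e^{-z}.
\end{align}
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:second}]
Take $\lambda=nD(P\|\cQ)+\sqrt n\,r$ and $z=n^{1/4}$, so that $e^{-z}$, $(\log v(n))/z$ and $z/\sqrt n$ all vanish. By the central limit theorem, $(L_n-nD(P\|\cQ))/\sqrt n$ converges in law to a centered normal variable of variance $V$. Its distribution function is continuous at $r$, so both sides of \eqref{eq:finite} tend to $\Phi(r/\sqrt V)$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

All three theorems of Tomamichel and Hayashi follow from estimates for i.i.d.\ sums once $v(n)U^n$ is compared with $\Qn$. The proof also shows what each axiom is for. Axioms~\ref{ax:prod}--\ref{ax:uni} act at one R\'enyi order at a time. Uniqueness of the minimizer is needed only to vary that order continuously, so Theorem~\ref{th:second} holds for any minimizer $\hQ_1$ without it. The smooth parametrization and the conditions on Hessians are not needed at all.

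The restriction $R>R_a$ in Theorem~\ref{th:hoeffding} cannot simply be dropped. The right side of \eqref{eq:hoeffding} is convex in $R$, whereas Lapidoth and Pfister~\cite{LP} exhibit a test against independence whose error exponent is not. Finally, Lemma~\ref{lm:key} compares distributions pointwise, and we have not addressed whether the quantum results of~\cite{HT,burri} admit a similar shortcut.

\begin{thebibliography}{99}

\bibitem{chernoff56} H.~Chernoff, ``Large-sample theory: Parametric case,'' \emph{Ann. Math. Statist.}, vol.~27, pp.~1--22, 1956.

\bibitem{hoeffding65} W.~Hoeffding, ``Asymptotically optimal tests for multinomial distributions,'' \emph{Ann. Math. Statist.}, vol.~36, pp.~369--401, 1965.

\bibitem{csiszar71} I.~Csisz\'ar and G.~Longo, ``On the error exponent for source coding and for testing simple statistical hypotheses,'' \emph{Studia Sci. Math. Hungar.}, vol.~6, pp.~181--191, 1971.

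\bibitem{han89} T.~S. Han and K.~Kobayashi, ``The strong converse theorem for hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, pp.~178--180, 1989.

\bibitem{ogawa00} T.~Ogawa and H.~Nagaoka, ``Strong converse and Stein's lemma in quantum hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, pp.~2428--2433, 2000.

\bibitem{yushkevich53} A.~A. Yushkevich, ``On limit theorems connected with the concept of entropy of Markov chains,'' \emph{Uspekhi Mat. Nauk}, vol.~8, no.~5, pp.~177--180, 1953.

\bibitem{TH} M.~Tomamichel and M.~Hayashi, ``Operational interpretation of R\'enyi information measures via composite hypothesis testing against product and Markov distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, pp.~1064--1082, 2018. arXiv:1511.04874.

\bibitem{LP} A.~Lapidoth and C.~Pfister, ``Testing against independence and a R\'enyi information measure,'' 2018. arXiv:1805.11059.

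\bibitem{MSW} M.~Mosonyi, Z.~Szil\'agyi, and M.~Weiner, ``On the error exponents of binary state discrimination with composite hypotheses,'' 2020. arXiv:2011.04645.

\bibitem{VE} E.~Vera-Sig\"uenza and A.~R. Esposito, ``Finite sample bounds for composite hypothesis testing,'' 2026. arXiv:2608.28068.

\bibitem{HT} M.~Hayashi and M.~Tomamichel, ``Correlation detection and an operational interpretation of the R\'enyi mutual information,'' \emph{J. Math. Phys.}, vol.~57, 102201, 2016. arXiv:1408.6894.

\bibitem{burri} L.~Burri, ``Doubly minimized Petz and sandwiched R\'enyi mutual information: Operational interpretation from binary quantum state discrimination,'' 2024. arXiv:2406.03213.

\bibitem{FH} K.~Fang and M.~Hayashi, ``Error exponents of quantum state discrimination with composite correlated hypotheses,'' 2025. arXiv:2508.12901.

\bibitem{blahut74} R.~E. Blahut, ``Hypothesis testing and information theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, pp.~405--417, 1974.

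\bibitem{danskin66} J.~M. Danskin, ``The theory of max-min, with applications,'' \emph{SIAM J. Appl. Math.}, vol.~14, pp.~641--664, 1966.

\bibitem{han03} T.~S. Han, \emph{Information-Spectrum Methods in Information Theory}. Springer, 2003.

\bibitem{clarke90} B.~S. Clarke and A.~R. Barron, ``Information-theoretic asymptotics of Bayes methods,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, pp.~453--471, 1990.

\bibitem{ckr09} M.~Christandl, R.~K\"onig, and R.~Renner, ``Postselection technique for quantum channels with applications to quantum cryptography,'' \emph{Phys. Rev. Lett.}, vol.~102, 020504, 2009.

\bibitem{vanerven14} T.~van Erven and P.~Harremo\"es, ``R\'enyi divergence and Kullback--Leibler divergence,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~3797--3820, 2014.

\bibitem{sibson69} R.~Sibson, ``Information radius,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Geb.}, vol.~14, pp.~149--160, 1969.

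\bibitem{hoeffding63} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

\end{thebibliography}

\end{document}
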